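\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\mathop{\mathrm{int}}}
\newcommand{\OC}[1]{\mathsf{OC}(#1)}

\begin{document}

\title{Recognizing finite simplicial complexes:\\ triangulability and true arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how hard it is to tell whether a compact set is homeomorphic to a finite simplicial complex. For a complex of dimension~$d$, a homeomorphism onto any given copy can be computed from~$O(d)$ Turing jumps of that copy, so the recognition problem of every complex is arithmetical. This linear growth is unavoidable, even for complexes having computable type. It follows that triangulability of computable compact sets has the Turing degree of true first-order arithmetic, and that the triangulable compact sets form a Borel set of rank exactly~$\omega$. In contrast, closed manifolds are recognized at a level that does not depend on their dimension.
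\end{abstract}

\section{Introduction}

A compact space has \emph{computable type} if each of its semicomputable copies in the Hilbert cube is computable. Spheres have this property by a result of Miller \cite{Miller}, and closed manifolds by a result of Iljazovi\'c \cite{Ilj}. Amir and Hoyrup characterized the finite simplicial complexes having computable type by means of the~$\epsilon$-surjection property \cite{AH22}. They then reduced that property to homotopy theory and proved that it is decidable \cite{AH23}. All these theorems start from the promise that a set is homeomorphic to a given complex, and conclude that the set can be drawn. Two questions lie behind them. What does it take to recover a homeomorphism from the drawing? And how hard is it to check the promise?

Answers are known in low dimensions. Every homeomorphism class of compact spaces is Borel \cite{Ryll}, but the proof gives no bound on its rank. Camerlo, Darji and Marcone showed that the class of a non-degenerate connected finite graph is~$\mathbf{\Pi}^0_3$-complete \cite{CDM}. Harrison-Trainor and Melnikov showed that closed surfaces are recognized by arithmetical conditions and have arithmetical triangulations \cite{HM}. Amir and Hoyrup studied which spaces can be separated by invariants of low complexity, and the complexity of recognizing the line segment \cite{AH25}. Countable compact spaces are treated in \cite{CDKR}. In higher dimensions, the work we know of assumes that a triangulation or an atlas is part of the input (see \cite{FHK,BS}). Here the input is a bare compact set, and we answer both questions in all dimensions, up to a constant factor in the number of jumps.

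Our first result is an upper bound. There is an absolute constant~$c$ such that, if~$X$ is a finite simplicial complex of dimension~$d$ and~$Z$ is a copy of~$X$, then~$c(d+1)$ jumps of~$Z$ compute a homeomorphism from~$X$ to~$Z$ (Theorem \ref{thm_upper}). In particular, ``being homeomorphic to~$X$'' is an arithmetical property.

Our second result shows that no bound is valid in all dimensions. For each~$d\geq 2$ there is a complex of dimension~$d$, having computable type, whose recognition problem is~$\Sigma^0_{d-1}$-hard (Theorem \ref{thm_lower}). Its singular set is a tower of spaces that do not have computable type, and each floor of the tower hides one quantifier.

The main consequence is that triangulability of computable compact sets is Turing equivalent to true arithmetic (Theorem \ref{thm_main}). Polyhedra of bounded dimension can be characterized among compact spaces with finitely many alternations of countable quantifiers. Polyhedra in general cannot, even with arbitrary real parameters. The growth is caused by singularities: closed manifolds of all dimensions are recognized at one fixed level (Corollary \ref{cor_manifold}).

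Like \cite{AH23}, the proof of the upper bound works with local cones and with functions close to the identity. It relies on two theorems from geometric topology, Siebenmann's deformation theorem and the~$\alpha$-approximation theorem. We need no effective version of them, because their unknown constants are absorbed by universal quantifiers. Several techniques are borrowed. Charts are glued as in Cheeger and Kister \cite{CK}. Two cone structures are interleaved as in Kwun \cite{Kwun}. Bounded homeomorphisms are made periodic and then compactified, as in Siebenmann \cite{Sie} and Anderson and Hsiang \cite{AnHs}. The lower bound is an iterated jump inversion, a standard method that was applied to compact spaces in \cite{HKS}.

Section \ref{sec_charts} introduces charts and a method for computing them. Sections \ref{sec_euclidean} and \ref{sec_conical} apply it to Euclidean points and to singular points. Section \ref{sec_family} builds the complexes giving the lower bound. Section \ref{sec_applications} derives the results on recognition and computable type, and Section \ref{sec_conclusion} concludes. The appendix states the two topological theorems and proves the variants of classical results that we need.

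\subsection{Preliminaries}

Let~$Q=[0,1]^{\mathbb N}$ be the Hilbert cube with its usual metric~$d$, and~$\K(Q)$ the space of its non-empty compact subsets with the Hausdorff metric. We write~$d_K(f,g)=\max_{x\in K}d(f(x),g(x))$, and~$\Ne(A,r)$ for the open~$r$-neighborhood of~$A$. Euclidean spaces carry the maximum norm~$|\cdot|$, and~$I_t$ is the cube~$\{|x|\leq t\}$. A compact space is \textbf{triangulable} if it is homeomorphic to a finite simplicial complex, possibly empty.

Let~$O$ be an oracle,~$O^{(m)}$ its~$m$th jump and~$O'=O^{(1)}$. A compact set~$Z\subseteq Q$ is \textbf{$O$-semicomputable} if its complement is the union of an~$O$-c.e.~family of rational balls. It is \textbf{$O$-computable} if the set of rational balls meeting~$Z$ is~$O$-c.e.~as well. An~$O$-semicomputable set is~$O'$-computable. An~$O$-computable injection defined on an~$O$-computable compact set has an~$O$-computable inverse.

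A relation on finite objects has \textbf{bounded complexity over~$O$} if it is decidable by~$O^{(b)}$, where~$b$ is an absolute constant. In particular~$b$ depends neither on the spaces involved nor on their dimensions. The letter~$b$ always denotes such a constant, whose value may increase from line to line. Quantified precisions such as~$\epsilon,\delta,\gamma$ range over the positive rationals.

\subsubsection{Polyhedra, cones and depth}

A \textbf{polyhedron} is a finite union of closed convex subsets of some~$\R^N$, each defined by finitely many rational linear inequalities. Finite simplicial complexes are identified with their standard realizations. For each pair of spaces under consideration (a polyhedron,~$Q$ or~$Q\times[0,1]$ as source;~$Q$ or a Euclidean space as target), we fix a computable sequence of continuous functions that is dense for uniform convergence on compact sets. Its members are called \textbf{rational functions}.

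The \textbf{open cone} of a finite complex~$L$ is~$\OC L=\{ry:r\geq 0,\ y\in L\}$, with~$\OC\emptyset=\{0\}$. The number~$r$ is the \textbf{radius}. A \textbf{model} is a polyhedron~$\R^k\times\OC L$, and its \textbf{axis} is~$\R^k\times\{0\}$.

\begin{definition}
The \textbf{depth} of a point~$x$ of a space is the least value of~$\dim\OC L$ over all homeomorphisms from a model~$\R^k\times\OC L$ onto an open neighborhood of~$x$ that send the origin to~$x$.
\end{definition}

Depth is a local topological invariant. Every point of a polyhedron of dimension~$d$ has depth at most~$d$, and the points of depth~$0$ are the Euclidean points. The complement of the axis in a model is homeomorphic to~$\R^{k+1}\times L$, so its points have depth less than~$\dim\OC L$.

\section{Charts and tests}\label{sec_charts}

Until the end of Section \ref{sec_conical},~$O$ is an arbitrary oracle,~$Z\subseteq Q$ is an~$O$-computable compact set and~$P$ is a polyhedron.

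\begin{definition}
A \textbf{chart} is a homeomorphism from an open subset of~$P$ onto an open subset of~$Z$. It is a chart \textbf{on~$K$} if its domain contains~$K$. It has \textbf{level~$m$} if its domain is the interior of a compact polyhedron~$C\subseteq P$ and it extends to an injective~$O^{(m)}$-computable function~$C\to Z$.

A chart~$h$ is \textbf{$m$-approximable} if, on every compact subset~$K$ of its domain, it is a uniform limit of charts on~$K$ of level~$m$. It is~$m$-approximable \textbf{near~$x$} if its restriction to some neighborhood of~$x$ is.
\end{definition}

A polyhedron~$C$ and a program describe a chart of level~$m$ exactly when the following holds: the program defines a total injective function~$f:C\to Z$, and for each compact polyhedron~$C'\subseteq\inte C$ there is~$\gamma$ with~$Z\cap\Ne(f(C'),\gamma)\subseteq f(C)$. This condition has bounded complexity over~$O^{(m)}$. A quantifier over charts of level~$m$ is therefore a quantifier over natural numbers.

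Our goal is the next result, whose proof ends in Section \ref{sec_induction}.

\begin{theorem}[Approximation of charts]\label{thm_approx}
There is an absolute constant~$c$ such that every chart whose domain contains only points of depth at most~$\ell$ is~$c(\ell+1)$-approximable.
\end{theorem}

A polyhedron may fail to have the~$\epsilon$-surjection property, but it always has it for open embeddings.

\begin{lemma}[Surjection]\label{lem_surj}
Let~$e$ be a chart on a compact set~$C$, and let~$K\subseteq\inte C$ be compact. If~$f$ is a chart on~$C$ and~$d_C(e,f)$ is small enough, then~$e(K)\subseteq f(\inte C)$. Moreover~$f^{-1}$ tends to~$e^{-1}$ uniformly on~$e(K)$ as~$d_C(e,f)$ tends to~$0$.
\end{lemma}
\begin{proof}
Cover~$e(K)$ by finitely many non-empty connected open sets~$V\subseteq Z$ whose closures lie in~$e(\inte C)$. If~$f$ is close to~$e$, then the open set~$f(\inte C)$ meets each~$V$, while its boundary is contained in~$f(\partial C)$ and misses each~$V$. Hence it contains each~$V$. The last statement follows from the uniform continuity of~$e^{-1}$ on~$e(C)$.
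\end{proof}

\subsection{Tests}

To compute a chart by successive approximations, one must know which approximations can be continued. Let~$(K_t)$, for rational~$t\in[1,2]$, be compact polyhedra in~$P$ with~$K_{t'}\subseteq\inte K_t$ whenever~$t'<t$. For each~$t$ let~$\E_t$ be a set of charts on~$K_t$, and let~$h\in\E_2$.

\begin{definition}
A \textbf{test} is a set~$T$ of triples~$(\varphi,\epsilon,t)$, where~$\varphi:P\to Q$ is a rational function, that satisfies the following for some~$\epsilon_*>0$.
\begin{itemize}
\item \emph{Completeness.} If~$d_{K_t}(e,\varphi)<\epsilon$ for some~$e\in\E_t$, then~$(\varphi,\epsilon,t)\in T$.
\item \emph{Soundness.} If~$(\varphi,\epsilon,t)\in T$, if~$\epsilon+d_{K_t}(\varphi,h)<\epsilon_*$ and if~$1\leq t'<t$, then~$d_{K_{t'}}(e,\varphi)<2\epsilon$ for some~$e\in\E_{t'}$.
\end{itemize}
\end{definition}

The next lemma is a form of the effective Baire category theorem.

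\begin{lemma}\label{lem_test}
If some test is decidable by~$O^{(m)}$, then the restriction of~$h$ to~$\inte K_1$ is~$m$-approximable.
\end{lemma}
\begin{proof}
Let~$t_i=1+2^{-i}$. Take~$\epsilon_0<\epsilon_*/8$ as small as desired, and~$\varphi_0$ with~$d_{K_2}(\varphi_0,h)<\epsilon_0$, so that~$(\varphi_0,\epsilon_0,t_0)\in T$. Search successively for triples~$(\varphi_i,\epsilon_i,t_i)\in T$,~$i\geq 1$, such that
\begin{gather*}
\epsilon_i<\epsilon_{i-1}/2,\qquad d_{K_{t_i}}(\varphi_i,\varphi_{i-1})<3\epsilon_{i-1},\\
d(\varphi_i(x),\varphi_i(y))>12\epsilon_i\quad\text{whenever }x,y\in K_1\text{ and }|x-y|\geq 1/i.
\end{gather*}
Each~$\varphi_i$ is within~$7\epsilon_0$ of~$h$ on~$K_{t_i}$. Soundness then gives~$e_i\in\E_{t_{i+1}}$ within~$2\epsilon_i$ of~$\varphi_i$. As~$e_i$ is injective, a good enough approximation of~$e_i$ provides the next triple, by completeness. The search therefore never fails, and it is~$O^{(m)}$-computable.

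The functions~$\varphi_i$ converge on~$K_1$ to an~$O^{(m)}$-computable function~$f$ with~$d_{K_1}(f,\varphi_i)<6\epsilon_i$. Thus~$f$ is injective, is within~$7\epsilon_0$ of~$h$, and is the limit of the charts~$e_i$. For small~$\epsilon_0$ its values lie in the range of~$h$, where~$Z$ is locally connected.

Let~$x\in\inte K_1$, and let~$V$ be a connected open neighborhood of~$f(x)$ in~$Z$ whose closure misses~$f(\partial K_1)$. As in Lemma \ref{lem_surj},~$V\subseteq e_i(K_1)$ for large~$i$. Passing to the limit gives~$V\subseteq f(\inte K_1)$. So~$f$ defines a chart of level~$m$.
\end{proof}

\subsection{Approximability is local}

\begin{proposition}[Gluing]\label{prop_glue}
Let~$U\subseteq P$ be open. Assume that every chart with domain contained in~$U$ is~$m$-approximable near each point of its domain. Then every such chart is~$(m+b)$-approximable.
\end{proposition}
\begin{proof}
Let~$h$ be such a chart and~$K$ a compact polyhedron in its domain. Write~$A^r$ for the closed~$r$-neighborhood of~$A$ in~$P$. Let~$K_t=K^{tr}$, where~$r$ is so small that~$h$ is a chart on~$K_2$, and let~$\E_t$ consist of all the charts on~$K_t$.

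Put~$(\varphi,\epsilon,t)$ in~$T$ if there are compact polyhedra~$C_1,\ldots,C_q$ covering~$K_t$ and a number~$\sigma>0$ such that, for every~$\eta>0$, there are charts~$f_i$ of level~$m$ on~$C_i^{2\sigma}$ satisfying, for all~$i,j$:
\begin{enumerate}
\item[(a)] $d(f_i(x),\varphi(x))<\epsilon$ for~$x\in C_i^{2\sigma}\cap K_t$;
\item[(b)] if~$x\in C_i^{2\sigma}$,~$y\in C_j^{2\sigma}$ and~$f_i(x)=f_j(y)$, then~$|x-y|<\eta$;
\item[(c)] $f_i(C_i^\sigma\cap C_j^\sigma)\subseteq f_j(C_j^{2\sigma})$.
\end{enumerate}
The set~$T$ has bounded complexity over~$O^{(m)}$. By Lemma \ref{lem_test}, it suffices to show that it is a test.

\emph{Completeness.} Given~$e$, choose the~$C_i$ and~$\sigma$ so that~$e$ is~$m$-approximable on a neighborhood of each~$C_i^{2\sigma}$. Good enough approximations~$f_i$ of~$e$ satisfy (a) and (b), and they satisfy (c) by Lemma \ref{lem_surj}.

\emph{Soundness.} Fix the~$C_i$ and~$\sigma$. Let~$D_i=C_1\cup\dots\cup C_i$ and~$\sigma_i=4^{-i}\sigma$. For small~$\eta$ we build charts~$e_i$ with domain~$\Ne(D_i,\sigma_i)$ such that each value has the form
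\begin{equation}\label{eq_value}
e_i(x)=f_j(x')\quad\text{with }j\leq i,\ x'\in C_j^\sigma,\ |x-x'|\leq\eta_i.
\end{equation}
Here~$\eta_i$ depends only on~$\eta$ and on the cover, and tends to~$0$ with~$\eta$. Let~$e_1$ be the restriction of~$f_1$.

By \eqref{eq_value}, (b) and (c), the function~$f_{i+1}^{-1}e_i$ is an open embedding of~$\Ne(D_i,\sigma_i)\cap\Ne(C_{i+1},\sigma_i)$ in~$P$, within~$\eta_i+\eta$ of the inclusion. By Theorem \ref{thm_sieb}, it agrees on~$A=D_i^{2\sigma_{i+1}}\cap C_{i+1}^{2\sigma_{i+1}}$ with a homeomorphism~$u$ of~$P$ whose distance to the identity tends to~$0$ with~$\eta$. Define~$e_{i+1}$ as~$e_i$ on~$\Ne(D_i,\sigma_{i+1})$ and as~$f_{i+1}u$ on~$\Ne(C_{i+1},\sigma_{i+1})$. The two pieces agree on their overlap, and \eqref{eq_value} is preserved.

Suppose that~$e_i(x)=f_{i+1}u(y)$, with~$x$ in the first piece and~$y$ in the second. By \eqref{eq_value} and (b),~$|x-y|<\sigma_{i+1}$ for small~$\eta$. Then~$x\in A$, so~$f_{i+1}u(x)=f_{i+1}u(y)$ and~$x=y$. Hence~$e_{i+1}$ is a chart.

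Finally, (a), \eqref{eq_value} and the uniform continuity of~$\varphi$ give~$d_{K_{t'}}(e_q,\varphi)<2\epsilon$ for small~$\eta$.
\end{proof}

\section{Euclidean points}\label{sec_euclidean}

Near a Euclidean point, the test asks for arbitrarily fine homotopy equivalences.

\begin{proposition}\label{prop_euclidean}
If~$P=\R^n$, then every chart is~$b$-approximable near each point of its domain.
\end{proposition}
\begin{proof}
An isolated point of~$Z$ is~$O$-computable, which settles~$n=0$. Let~$n\geq 1$. After a rational affine change of coordinates, the chart~$h$ is defined on~$I_3$ and the given point lies in~$\inte I_1$. Let~$K_t=I_t$, and let~$\E_t$ consist of all the charts on~$I_t$.

Identify~$\Sp_n$ with~$\R^n\cup\{\infty\}$. A rational function~$Q\to\R^{n+1}$ that does not vanish on~$Z$ gives, after normalization, a function from a neighborhood of~$Z$ to~$\Sp_n$. We call these functions rational too. They are dense among the continuous functions~$Z\to\Sp_n$.

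Put~$(\varphi,\epsilon,t)$ in~$T$ if for every~$\delta>0$ there is a rational~$f:Z\to\Sp_n$ with the following two properties, where~$F=\{p\in Z:|f(p)|\leq t\}$.
\begin{enumerate}
\item[(a)] $d(p,\varphi f(p))<\epsilon$ for all~$p\in F$.
\item[(b)] For every~$\gamma>0$ there are rational functions~$g:I_t\to Q$ and~$H:Q\times[0,1]\to Q$ such that, for all~$y\in I_t$,~$p\in F$ and~$s\in[0,1]$, the points~$g(y)$ and~$H_s(p)$ lie in~$\Ne(Z,\gamma)$ and in the domain of~$f$, and
\begin{gather*}
d(H_0(p),p)<\gamma,\qquad d(H_1(p),gf(p))<\gamma,\\
|fg(y)-y|<\delta,\qquad |fH_s(p)-f(p)|<\delta.
\end{gather*}
\end{enumerate}
The set~$T$ has bounded complexity over~$O$. We show that it is a test.

\emph{Completeness.} Let~$e$ be a chart within~$\epsilon$ of~$\varphi$ on~$I_t$, hence on~$I_{\bar t}$ for some~$\bar t>t$. The set~$\{|y|\geq\bar t\}\subseteq\Sp_n$ is a ball. So there is a continuous~$f^*:Z\to\Sp_n$ that equals~$e^{-1}$ on~$e(I_{\bar t})$ and satisfies~$|f^*|\geq\bar t$ elsewhere. Any rational~$f$ close enough to~$f^*$ satisfies (a). It satisfies (b) with rational approximations of~$g=e$ and of~$H_s(p)=e((1-s)f^*(p)+sf(p))$.

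\emph{Soundness.} Let~$M=h(\inte I_3)$. If~$\epsilon_*$ is small, then (a) implies that~$F\subseteq M$ and that~$|h^{-1}(p)-f(p)|<1/10$ on~$F$. Choose~$t'<t''<t$ and a small~$\eta>0$. Let~$2\delta<t-t''$ be a number provided by Lemma \ref{lem_local_alpha} for~$t',t'',\eta$, and take the corresponding~$f$.

The manifold~$M$ is a retract of a neighborhood of~$M$ in~$Q$. Take~$\gamma$ small, and restrict~$g$ to~$I_{t''}$ and~$H$ to~$Z\cap f^{-1}(I_{t''})$. Their values are then close to the compact set~$F$. Add short straight segments at both ends of~$H$, and compose~$g$ and~$H$ with the retraction. The resulting functions show that~$f|_M$ is a~$2\delta$-equivalence over~$I_{t''}$, in the sense of Appendix \ref{sec_alpha}.

Identify~$M$ with~$\inte I_3\subseteq\Sp_n$ through~$h$, and extend~$f|_F$ to~$\Sp_n$ with~$|f|\geq t$ outside~$F$. Lemma \ref{lem_local_alpha} gives a chart~$e$ on~$I_{t'}$, with values in~$F$, such that~$|fe(y)-y|<\eta$. By (a) and the uniform continuity of~$\varphi$, we have~$d_{I_{t'}}(e,\varphi)<2\epsilon$ for small~$\eta$.
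\end{proof}

\section{Conical points}\label{sec_conical}

In this section~$P=\R^k\times\OC L$ is a model whose origin has depth~$\ell=\dim\OC L\geq 1$. The axis is then exactly the set of points of depth~$\ell$. We write points as~$(x,z)$, denote the radius of~$z$ by~$r$, and let~$K_t=I_t\times\{r\leq t\}$.

\begin{proposition}\label{prop_conical}
Assume that every chart whose domain misses the axis is~$m$-approximable. Then every chart defined at the origin is~$(m+b)$-approximable near the origin.
\end{proposition}

After rescaling, the given chart~$h$ is defined on~$K_4$. We first locate the image of the axis, and then design a test for extending a chart across it.

\subsection{Finding the axis}

Let~$\Omega\subseteq Z$ be the union of the ranges of all the charts of level~$m$ whose domains miss the axis. Its points have depth less than~$\ell$, so~$\Omega$ misses the image of the axis under~$h$. It contains the rest of the range of~$h$, by the assumption and Lemma \ref{lem_surj}.

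Let~$N$ be a finite union of closed rational balls such that~$h(K_3)\subseteq\inte N$ and~$N\cap Z$ lies in the range of~$h$. The compact set~$S=(N\cap Z)\setminus\Omega$ is the part of the image of the axis that lies in~$N$. The indices of the charts defining~$\Omega$, and the rational balls whose traces on~$Z$ lie in their ranges, are decidable by~$O^{(m+b)}$. Increasing~$b$, it follows that~$S$ is~$O^{(m+b)}$-computable.

The function~$h_0(x)=h(x,0)$ is a chart of~$S$ on~$I_3\subseteq\R^k$. Apply Propositions \ref{prop_euclidean} and \ref{prop_glue} to~$S$ in place of~$Z$. Increasing~$b$ again,~$h_0$ is a uniform limit on~$I_3$ of~$O^{(m+b)}$-computable charts~$\chi$ of~$S$. When~$\chi$ is close to~$h_0$, the function~$h\circ(h_0^{-1}\chi\times\id)$ is a chart of~$Z$ on~$K_3$. It is close to~$h$ and restricts to~$\chi$ on the axis.

It suffices to approximate these charts on~$\inte K_1$. We may therefore assume that
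\[
h(x,0)=\chi(x)\text{ for }x\in I_3,\quad\text{where~$\chi$ is~$O^{(m+b)}$-computable.}
\]
Let~$\Sigma=\chi(I_3)$, and let~$\E_t$ be the set of charts~$e$ on~$K_t$ such that~$e(x,0)=\chi(x)$ for~$x\in I_t$.

\subsection{Filling in the axis}

The rate at which~$h(x,z)$ approaches~$\Sigma$ as~$r\to 0$ is unknown. We deal with it by a fixed number of alternating quantifiers.

Put~$(\varphi,\epsilon,t)$ in~$T$ if~$d(\varphi(x,0),\chi(x))<\epsilon$ on~$I_t$ and
\[
\forall\gamma_1\,\exists\gamma'_1\ \forall\gamma_2\,\exists\gamma'_2\ \cdots\ \forall\gamma_{200}\,\exists\gamma'_{200}
\]
there are rationals~$t>a_1>\dots>a_{200}>0$ with~$a_1<\gamma_1$, and a chart~$f$ of level~$m$ on~$K_t\cap\{r\geq a_{200}\}$, such that on this set~$f$ is within~$\epsilon$ of~$\varphi$ and, for every~$i$,
\begin{align}
r\leq a_i&\implies d(f(x,z),\chi(x))<\gamma_i,\label{eq_near}\\
r\geq a_i&\implies d(f(x,z),\Sigma)>\gamma'_i.\label{eq_far}
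\end{align}
The set~$T$ has bounded complexity over~$O^{(m)}$. Proposition \ref{prop_conical} therefore follows from Lemma \ref{lem_test} and the next result.

\begin{lemma}\label{lem_fill}
The set~$T$ is a test.
\end{lemma}
\begin{proof}
\emph{Completeness.} Let~$e\in\E_t$ be within~$\epsilon$ of~$\varphi$. Given~$\gamma_i$, choose~$a_i$ so small that~$e$ satisfies \eqref{eq_near}. The compact set~$e(K_t\cap\{r\geq a_i\})$ misses~$\Sigma$, since its points have depth less than~$\ell$. So we can choose~$\gamma'_i$ such that~$e$ satisfies \eqref{eq_far}. At the end, take for~$f$ a good enough approximation of~$e$, which exists by the assumption of Proposition \ref{prop_conical}.

\emph{Soundness.} Let~$(\varphi,\epsilon,t)\in T$ and~$t'<t''<t$. Let~$\theta>0$ be small. We obtain a chart~$f$ from the definition of~$T$, and use~$h$ to extend it across the axis.

\emph{Step 1: interleaving.} Let~$\rho_1=\theta$. Given~$\rho_i$, choose~$\gamma_i<\theta$ so that every point of~$Z$ within~$\gamma_i$ of~$\chi(x)$, for~$x\in I_2$, has the form~$h(x',z')$ with~$|x'-x|<\theta$ and~$z'$ of radius less than~$\rho_i$. The definition of~$T$ answers with~$\gamma'_i$. Choose~$\rho_{i+1}<\rho_i$ such that
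\begin{equation}\label{eq_tube}
h(I_3\times\{r\leq\rho_{i+1}\})\subseteq\Ne(\Sigma,\gamma'_i).
\end{equation}
After~$200$ rounds we receive the~$a_i$ and~$f$. The function~$g=h^{-1}f$ is an open embedding of a neighborhood of~$B=I_t\times\{a_{200}\leq r\leq a_1\}$ in~$P$. On~$B$ it moves~$x$ by less than~$\theta$. It sends radii~$\leq a_i$ to radii~$<\rho_i$, and radii~$\geq a_i$ to radii~$>\rho_{i+1}$.

Replace the radius by a coordinate~$s\in\R$, using a decreasing homeomorphism that sends~$a_i$ to~$i$ in the source, and one that sends~$\rho_i$ to~$i$ in the target. The complement of the axis becomes~$\R^k\times\R\times L$, and the axis lies at~$s=+\infty$. Now~$B=I_t\times[1,200]\times L$, and~$g$ moves~$s$ by less than~$2$ on~$B$.

Let~$W=\inte I_{t-\theta}\times(3,198)$. We claim that~$W\times L\subseteq g(\inte B)$. The set~$W\times L$ misses~$g(\partial B)$. The image of each component of~$\inte B$ meets~$W\times L$, so it contains a whole component of~$W\times L$. As~$g$ is injective and the two sets have the same finite number of components, every component is covered.

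\emph{Step 2: periodization.} Apply Lemma \ref{lem_periodic} to~$g|_{\inte B}$ and the coordinate~$s$, with~$a=50$ and~$R=100$. We get a homeomorphism~$g_1$ that is defined for all~$s$, moves~$s$ by less than~$6$, and agrees with~$g$ for~$x\in I_{t''}$ and~$58<s<146$. Then apply the lemma to each coordinate of~$x$ in turn. For small~$\theta$, we get a homeomorphism~$g_2$ of~$\R^k\times\R\times L$ that agrees with~$g_1$ for~$x\in I_{t''}$. It moves~$x$ by less than~$C\theta$ and~$s$ by less than~$C$, where~$C=2\cdot 3^{k+1}$.

\emph{Step 3: compactification.} Let~$s_0>200+2C$ be large. Put~$\lambda(s)=1$ for~$s\leq s_0$ and~$\lambda(s)=s_0/s$ for~$s\geq s_0$. Define
\[
\Theta(x,s,y)=(\lambda(s)x,s,y),\qquad g_3=\Theta g_2\Theta^{-1}.
\]
If~$g_3(x,s,y)=(x',s',y')$, then~$|s'-s|<C$ and
\[
|x'-x|\leq\left|\frac{\lambda(s')}{\lambda(s)}-1\right||x|+C\theta\lambda(s').
\]
The right-hand side tends to~$0$ as~$s\to+\infty$, uniformly for bounded~$x$, and the same estimate holds for~$g_3^{-1}$. So~$g_3$ extends to a homeomorphism of~$P$ that is the identity on the axis. For large~$s_0$ it moves~$x$ by less than~$2C\theta$ when~$x\in I_2$.

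Let~$x\in I_{t''}$. If~$s\leq s_0-C$ then~$g_3=g_1$, and otherwise~$s'>200$. In particular~$g_3=g$ for~$60<s<140$. Moreover~$s>60$ implies~$s'>54$, and~$s\geq 140$ implies~$s'>134$.

\emph{Step 4: the chart.} On~$\inte I_{t''}\times\{r<t\}$, let~$e=f$ where~$s<140$, and~$e=hg_3$ where~$s>60$, the axis included. These two open embeddings agree on their overlap. A point with~$s\geq 140$ is sent into~$\Ne(\Sigma,\gamma'_{60})$ by \eqref{eq_tube}, whereas a point with~$s\leq 60$ is sent outside that set by \eqref{eq_far}. Thus~$e$ is injective, and~$e\in\E_{t'}$.

Where~$s<140$, the chart~$e$ is within~$\epsilon$ of~$\varphi$. Where~$s>60$, we have~$e(x,z)=h(x',z')$ with~$|x'-x|<2C\theta$, and both~$z$ and~$z'$ have radius less than~$\theta$. For small~$\theta$, it follows that~$e(x,z)$ is within~$\epsilon/2$ of~$\chi(x)$ and~$\varphi(x,z)$ is within~$\epsilon/2$ of~$\varphi(x,0)$. Hence~$d_{K_{t'}}(e,\varphi)<2\epsilon$.
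\end{proof}

\subsection{The induction}\label{sec_induction}

\begin{proof}[Proof of Theorem \ref{thm_approx}]
We find numbers~$m_\ell$, with~$m_0\leq b$ and~$m_{\ell-1}\leq m_\ell\leq m_{\ell-1}+b$, such that for all~$O$,~$Z$ and~$P$, every chart~$h$ whose domain contains only points of depth at most~$\ell$ is~$m_\ell$-approximable. By Proposition \ref{prop_glue}, it is enough to work near a point~$x$ of the domain. By induction we may assume that~$x$ has depth exactly~$\ell$.

Let~$\mu$ be a homeomorphism from a model with~$\dim\OC L=\ell$ onto a neighborhood of~$x$, sending the origin to~$x$. Near the origin,~$h\mu$ is a chart of~$Z$. Likewise~$\mu$ is a chart of a compact polyhedral neighborhood of~$x$, which we regard as a computable subset of~$Q$. Proposition \ref{prop_euclidean} (if~$\ell=0$) or Proposition \ref{prop_conical} (if~$\ell\geq 1$) applies to both. On a fixed neighborhood of the origin, we get arbitrarily good approximations~$f_1$ of~$h\mu$ and~$f_2$ of~$\mu$, of level~$b$ or~$m_{\ell-1}+b$ respectively. By Lemma \ref{lem_surj},~$f_1f_2^{-1}$ is defined on a fixed neighborhood of~$x$ and approximates~$h$ there. It has the same level.
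\end{proof}

\section{A family of hard complexes}\label{sec_family}

The interval~$[0,a]$ is semicomputable as soon as~$a$ is the limit of a computable non-increasing sequence. This is the basic reason why the interval does not have computable type. Whether such an interval is non-degenerate is a~$\Sigma^0_2$ question. We use this fact over every point of a torus, and iterate.

\subsection{Subgraphs}

Let~$\T=\R/2\mathbb Z$, with each~$\T^n$ computably embedded in~$Q$. Let~$W\subseteq\T^n$ be closed, where~$n\geq 1$. A \textbf{subgraph over~$W$} is a set
\[
\Gamma_f=\{(x,y):x\in\T^n,\ 0\leq y\leq f(x)\}\subseteq\T^{n+1},
\]
where~$f:\T^n\to[0,1]$ is continuous and~$f^{-1}(0)=W$.

\begin{lemma}\label{lem_subgraph}
Let~$\Gamma$ be a subgraph over~$W$.
\begin{enumerate}
\item The homeomorphism type of the pair~$(\T^{n+1},\Gamma)$ depends only on that of~$(\T^n,W)$.
\item If~$W$ is a subpolyhedron of~$\T^n$, then some subgraph over~$W$ is a subpolyhedron of~$\T^{n+1}$.
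\item If~$\Gamma$ is triangulable, then so is~$W$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Composing with a homeomorphism of~$\T^n$ reduces the claim to two functions~$f,g$ with the same zero set. On the circle over~$x$, use the piecewise linear function that sends~$0,f(x),2$ to~$0,g(x),2$. It tends to the identity as~$x$ approaches~$W$. We obtain a homeomorphism of~$\T^{n+1}$ that sends~$\Gamma_f$ to~$\Gamma_g$.

2. Take~$f$ piecewise linear.

3. Let~$p=(x,y)\in\Gamma$. If~$x\notin W$, then~$\Gamma$ is an~$(n+1)$-manifold with boundary near~$p$, so~$H_n(\Gamma,\Gamma\setminus\{p\})=0$. If~$x\in W$, then~$p$ is the only point over~$x$. The pair~$(\Gamma,\Gamma\setminus\{p\})$ then deformation retracts vertically to~$(\T^n,\T^n\setminus\{x\})$, so this group is~$\mathbb Z$. Hence
\[
W\times\{0\}=\{p\in\Gamma:H_n(\Gamma,\Gamma\setminus\{p\})\neq 0\}.
\]
In a triangulation of~$\Gamma$, local homology is constant along open simplices. This closed set is therefore a subcomplex.
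\end{proof}

\begin{lemma}[Jump inversion]\label{lem_jump}
If~$W$ is~$O'$-semicomputable, then some subgraph over~$W$ is~$O$-semicomputable. If~$W$ is~$O$-semicomputable, then~$W$ is the zero set of an~$O$-computable function~$\T^n\to[0,1]$. Both statements are uniform.
\end{lemma}
\begin{proof}
Let~$(B_i)$ enumerate the rational balls of~$\T^n$, and let~$\beta_i:\T^n\to[0,1]$ be uniformly computable functions with~$\{\beta_i>0\}=B_i$. Write~$\T^n\setminus W=\bigcup_{i\in E}B_i$. If the numbers~$c_i\in[0,1]$ are positive exactly for~$i\in E$, then
\[
f=\sum_{i\geq 0}2^{-i-1}c_i\beta_i
\]
is continuous and has zero set~$W$.

Suppose that~$E$ is~$O'$-c.e. There are uniformly~$O$-c.e.~sets~$V_i$ such that~$i\in E$ if and only if~$V_i$ is finite. Let~$c_i=2^{-|V_i|}$, with~$2^{-\infty}=0$. These numbers can be approximated from above relative to~$O$. So the condition~$y>f(x)$ is effectively open relative to~$O$, and~$\Gamma_f$ is~$O$-semicomputable.

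If~$E$ is~$O$-c.e., let~$c_i=2^{-s}$ if~$i$ enters~$E$ at stage~$s$, and~$c_i=0$ if it never does. Then~$f$ is~$O$-computable.
\end{proof}

\subsection{The lower bound}

Let~$Y_1=\emptyset\subseteq\T^1$, and let~$Y_{j+1}\subseteq\T^{j+1}$ be a polyhedral subgraph over~$Y_j$. For~$d\geq 2$, let~$X_d$ be the finite complex obtained by gluing two copies of~$\T^d$ along~$Y_{d-1}\times\{0\}$. It has dimension~$d$. It is the union of two subcomplexes that are closed manifolds, so it has computable type by \cite{Ilj} and the finite union theorem of \cite{AH22}.

\begin{theorem}\label{thm_lower}
Given~$d\geq 2$, an oracle~$O$ and a~$\Sigma^0_{d-1}$ sentence about~$O$, one can uniformly compute from~$O$ a compact set~$Z$ with the following properties. If the sentence is true, then~$Z$ is homeomorphic to~$X_d$. If it is false, then~$Z$ is not triangulable.
\end{theorem}
\begin{proof}
Let~$W_1\subseteq\T^1$ be empty if the sentence is true, and a fixed computable Cantor set otherwise. It is uniformly~$O^{(d-2)}$-semicomputable. For~$1\leq j\leq d-2$, Lemma \ref{lem_jump} gives a subgraph~$W_{j+1}$ over~$W_j$ that is~$O^{(d-2-j)}$-semicomputable. The set~$W=W_{d-1}\times\{0\}\subseteq\T^d$ is thus~$O$-semicomputable, so it is the zero set of an~$O$-computable function~$f$. Let~$Z\subseteq\T^d\times[0,1]$ be the union of the graphs of~$0$ and~$f$. It is~$O$-computable, and consists of two tori glued along~$W$.

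If the sentence is true, then~$(\T^j,W_j)\cong(\T^j,Y_j)$ for all~$j$ by Lemma \ref{lem_subgraph}, so~$Z\cong X_d$.

Suppose that~$Z$ is triangulable. The points outside~$W$ are Euclidean. As~$W$ is nowhere dense in~$\T^d$, the first torus is not a neighborhood in~$Z$ of any point of~$W$. By invariance of domain, no point of~$W$ is Euclidean. The non-Euclidean points of a complex form a subcomplex, so~$W_{d-1}$ is triangulable. By Lemma \ref{lem_subgraph},~$W_1$ is triangulable too, and the sentence is true.
\end{proof}

\section{Applications to recognition and computable type}\label{sec_applications}

\subsection{Recognizing a complex}

\begin{theorem}\label{thm_upper}
Let~$X$ be a finite simplicial complex whose points have depth at most~$\ell$, for instance~$\ell=\dim X$. Let~$Z$ be an~$O$-computable compact set. Every homeomorphism~$X\to Z$ is a uniform limit of~$O^{(c(\ell+1))}$-computable homeomorphisms.

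Consequently the statement~$Z\cong X$ is~$\Sigma^0_{c(\ell+1)+3}$ relative to~$O$, uniformly in~$\ell$,~$X$ and an index of~$Z$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm_approx} with~$P=X$. A chart on~$X$ that is close to a homeomorphism is onto, by Lemma \ref{lem_surj}.

Let~$m=c(\ell+1)$. Then~$Z\cong X$ holds if and only if some program with oracle~$O^{(m)}$ computes a total injective function on~$X$ with image~$Z$. By compactness, this property of the program is~$\Pi^0_2$ relative to~$O^{(m)}$.
\end{proof}

\begin{corollary}[Manifolds]\label{cor_manifold}
Being a closed topological manifold is an arithmetical property of compact sets. So is being homeomorphic to a given triangulated closed manifold. In both cases the level does not depend on the dimension.
\end{corollary}
\begin{proof}
By Theorem \ref{thm_approx} and Lemma \ref{lem_surj},~$Z$ is a closed manifold if and only if, for some~$n$, it is covered by finitely many charts of level~$c$ from~$\R^n$. The second statement is the case~$\ell=0$ of Theorem \ref{thm_upper}.
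\end{proof}

\subsection{Triangulability}

Let~$\emptyset^{(\omega)}$ denote the set of true sentences of first-order arithmetic.

\begin{theorem}\label{thm_main}
The following statements hold.
\begin{enumerate}
\item The largest Borel rank of~$\{Z\in\K(Q):Z\cong X\}$, over the finite complexes~$X$ of dimension~$d$, is~$\Theta(d)$.
\item The set of pairs~$(X,i)$, where~$X$ is a finite complex and~$i$ is an index of a computable copy of~$X$, is many-one equivalent to~$\emptyset^{(\omega)}$.
\item The set of indices of triangulable computable compact sets is Turing equivalent to~$\emptyset^{(\omega)}$.
\item The set of triangulable elements of~$\K(Q)$ is~$\mathbf{\Delta}^0_\omega$, and is not of finite Borel rank.
\end{enumerate}
\end{theorem}
\begin{proof}
All the lower bounds come from Theorem \ref{thm_lower}. For 2 and 3, take~$O=\emptyset$. For 1 and 4, take a formula that defines a~$\mathbf{\Sigma}^0_{d-1}$-complete set of oracles. The function~$O\mapsto Z$ is then a continuous reduction.

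The upper bound in 2 is Theorem \ref{thm_upper}. For~$Z\in\K(Q)$, let~$O_Z$ be the set of rational balls meeting~$Z$. It computes~$Z$ uniformly, and each of its bits is an open condition on~$Z$. A~$\Sigma^0_n$ statement about~$O_Z$ thus defines a~$\mathbf{\Sigma}^0_{n+1}$ subset of~$\K(Q)$. This gives the upper bound in 1.

Let~$\mathcal T_d$ be the class of sets homeomorphic to a complex of dimension at most~$d$. By Theorem \ref{thm_upper} it is arithmetical, uniformly in~$d$. Let~$\mathcal D_d$ be the class of sets of covering dimension at most~$d$. It is~$\Pi^0_2$: it asks for arbitrarily fine finite covers, by finite unions of rational balls, in which no~$d+2$ of the closures have a common point. The triangulable sets form the class~$\bigcup_d\mathcal T_d$, whose complement is
\[
\bigcap_d(\K(Q)\setminus\mathcal D_d)\ \cup\ \bigcup_d(\mathcal D_d\setminus\mathcal T_d).
\]
Both are countable unions of sets of finite rank, which proves 4. For 3, use~$\emptyset^{(\omega)}$ to decide whether the index describes a set~$Z$ of finite dimension. If it does, find~$d$ with~$Z\in\mathcal D_d$ and decide whether~$Z\in\mathcal T_d$.
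\end{proof}

\subsection{Computable type and homeomorphisms}

Computable type allows one to draw a semicomputable copy without any oracle. However, it puts no uniform bound on the difficulty of finding a homeomorphism.

\begin{corollary}
Every semicomputable copy of a finite simplicial complex is its image under an arithmetical homeomorphism. For every~$m$, the complex~$X_{m+5}$ has computable type, and has a computable copy onto which there is no~$\emptyset^{(m)}$-computable homeomorphism.
\end{corollary}
\begin{proof}
The first statement is Theorem \ref{thm_upper} with~$O=\emptyset'$. If the second one failed, the proof of that theorem would show that the indices of computable copies of~$X_{m+5}$ form a~$\Sigma^0_{m+3}$ set. But this set is~$\Sigma^0_{m+4}$-hard by Theorem \ref{thm_lower}.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

A triangulation can be recovered from a compact set one stratum at a time, at the price of a bounded number of jumps per stratum. The failure of computable type shows that some such price must be paid, and this places triangulability exactly at level~$\omega$.

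We have not optimized the constant~$c$, which is large, and we have not found the exact level for an individual complex. It would be interesting to know whether that level can be read off from the surjection properties of the local cones of the strata.

\appendix

\section{Small open embeddings}

Siebenmann's deformation theorem \cite{Sie} holds for every locally finite simplicial complex. We use it in the following form.

\begin{theorem}[Siebenmann]\label{thm_sieb}
Let~$P$ be a polyhedron,~$A\subseteq P$ a compact set and~$U$ an open neighborhood of~$A$. For every~$\theta>0$ there is~$\eta>0$ such that every open embedding~$U\to P$ within~$\eta$ of the inclusion agrees on~$A$ with a homeomorphism of~$P$ within~$\theta$ of the identity.
\end{theorem}

In \cite{Sie}, an embedding~$f$ close to the inclusion is deformed, inside a fixed compact subset of~$U$, to an embedding~$f_1$ that is the identity on~$A$. The deformation depends continuously on~$f$ and leaves the inclusion unchanged. The homeomorphism above is~$ff_1^{-1}$, extended by the identity.

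\section{The \texorpdfstring{$\alpha$}{alpha}-approximation theorem}\label{sec_alpha}

A continuous function~$F:\Sp_n\to\Sp_n$ is a \textbf{$\delta$-equivalence} if there are a continuous~$G:\Sp_n\to\Sp_n$, a homotopy~$FG\simeq\id$ whose tracks have diameter less than~$\delta$, and a homotopy~$GF\simeq\id$ whose tracks are sent by~$F$ to sets of diameter less than~$\delta$.

\begin{theorem}[$\alpha$-approximation for spheres]\label{thm_alpha}
For all~$n\geq 1$ and~$\eta>0$ there is~$\delta>0$ such that every~$\delta$-equivalence~$\Sp_n\to\Sp_n$ is within~$\eta$ of a homeomorphism.
\end{theorem}

This is due to Chapman and Ferry \cite{CF} for~$n\geq 5$, to Ferry and Weinberger \cite{FW} for~$n=4$, and to Jakobsche \cite{Jak2,Jak3} for~$n=2,3$. The case~$n=1$ is elementary.

We need a local version. A continuous function~$f:M\to\Sp_n=\R^n\cup\{\infty\}$ is a \textbf{$\delta$-equivalence over~$I_t$} if there are a continuous~$g:I_t\to M$ and a homotopy~$H_s:f^{-1}(I_t)\to M$ from the inclusion to~$gf$, such that~$|fg-\id|<\delta$ and~$|fH_s-f|<\delta$ for all~$s$.

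\begin{lemma}\label{lem_local_alpha}
Let~$1\leq t'<t$ and~$\eta>0$. Every small enough~$\delta>0$ has the following property. Let~$f:\Sp_n\to\Sp_n$ be a~$\delta$-equivalence over~$I_t$ such that~$|f(x)-x|<1/10$ whenever~$f(x)\in I_t$. Then there is an open embedding~$e$ of a neighborhood of~$I_{t'}$ in~$\Sp_n$ with~$|fe-\id|<\eta$.
\end{lemma}
\begin{proof}
Choose~$t'<t_0<t_1<t_2<t_3<t_4<t$, and take~$\delta$ smaller than~$1/10$ and than the gaps between these numbers. Let~$A_r=\{x:|f(x)|\geq r\}$, and let~$D$ be the ball~$\{|x|\geq 1/2\}\subseteq\Sp_n$. The function~$f$ does not vanish on~$D$. The complement of~$D$ is connected, contains~$g(0)$ and has no point where~$|f|=1$. Hence~$A_1\subseteq D$.

Define~$\pi:D\to A_{t_1}$ by
\[
\pi(x)=\begin{cases}
g(t_2f(x)/|f(x)|)&\text{if }|f(x)|\leq t_2,\\
H_s(x),\text{ where }s=\frac{t_3-|f(x)|}{t_3-t_2},&\text{if }t_2\leq|f(x)|\leq t_3,\\
x&\text{if }|f(x)|\geq t_3.
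\end{cases}
\]
Since~$D$ is a ball, the restriction of~$g$ to~$\partial I_{t_4}$ extends to a function~$G_0:\{|y|\geq t_4\}\to D$. Let~$G=g$ on~$I_{t_4}$ and~$G=\pi G_0$ elsewhere. For every~$y$, either~$fG(y)$ is within~$\delta$ of~$y$, or both points lie in~$\{|y|\geq t_1\}$.

For the same reason, the restriction of~$H$ to~$f^{-1}(\partial I_{t_4})$ extends to a homotopy~$A_{t_4}\times[0,1]\to D$ from the inclusion to~$G_0f$. Compose it with~$\pi$, and use~$H$ on~$f^{-1}(I_{t_4})$. This gives a homotopy from the identity of~$\Sp_n$ to~$Gf$. The image under~$f$ of each track either has diameter less than~$2\delta$ or lies in~$\{|y|\geq t_1\}$.

Take~$\eta'$ small, and let~$\delta'$ be given by Theorem \ref{thm_alpha} for~$\eta'$. Let~$\lambda$ be a homeomorphism of~$\Sp_n$ that is the identity on~$I_{t_0}$ and sends~$\{|y|\geq t_1\}$ into a round disk of diameter less than~$\delta'$. It does not depend on~$f$. For small~$\delta$, the function~$\lambda f$ is a~$\delta'$-equivalence with inverse~$G\lambda^{-1}$. So it is within~$\eta'$ of a homeomorphism~$u$.

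Let~$e=u^{-1}$. For~$y$ near~$I_{t'}$, the point~$\lambda fe(y)$ is within~$\eta'$ of~$y$ on the sphere. For small~$\eta'$ it lies in~$I_{t_0}$, so it equals~$fe(y)$, and~$|fe(y)-y|<\eta$.
\end{proof}

\section{Making a bounded homeomorphism periodic}

The next lemma is a quantitative form of the wrapping construction used in \cite{Sie}, which goes back to R.~D. Edwards. Let~$L$ be a space, and let~$W\subseteq\R^j$ be a product of open intervals, possibly unbounded. A homeomorphism between open subsets of~$\R^j\times L$ is \textbf{$(\eta_1,\ldots,\eta_j)$-bounded over~$W$} if its domain and its range contain~$W\times L$ and, for each~$i$, it moves the~$i$th coordinate by less than~$\eta_i$.

\begin{lemma}\label{lem_periodic}
Let~$g$ be~$(\eta_1,\ldots,\eta_j)$-bounded over~$(a-20\eta_1,a+R+20\eta_1)\times V$, where~$R\geq 40\eta_1$. Let~$V_p$ be obtained from the box~$V$ by removing a length~$p\eta_i$ at each finite end of its side in the~$i$th coordinate. Then there is a homeomorphism~$g'$ that is~$(3\eta_1,\ldots,3\eta_j)$-bounded over~$\R\times V_5$ and agrees with~$g$ on~$(a+4\eta_1,a+R-2\eta_1)\times V_5\times L$.
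\end{lemma}
\begin{proof}
Rescale so that~$a=0$ and~$\eta_1=1$, and call the first coordinate~$s$. Let~$\tau$ be the translation by~$R$ in this coordinate. Let~$\kappa$ act on this coordinate as the identity for~$s\leq -1$, as~$\tau^{-1}$ for~$s\geq R+1$, and affinely in between. It is~$1$-Lipschitz. The three homeomorphisms
\[
g,\qquad \bar g=\tau^{-1}g\tau,\qquad \tilde g=\kappa g\kappa^{-1}
\]
are therefore~$(\eta_1,\ldots,\eta_j)$-bounded over~$(-20,20)\times V$. Moreover~$\tilde g=g$ for~$s<-2$, and~$\tilde g=\bar g$ for~$s>2$.

The composition~$J=\bar g\,\tilde g^{-1}g$ is defined over~$(-18,18)\times V_2$ and moves the~$i$th coordinate by less than~$3\eta_i$. It equals~$\bar g$ for~$s<-2$ and~$g$ for~$s>4$. So there is a function~$g'$ on~$\R\times V_2\times L$ that commutes with~$\tau$, equals~$J$ for~$|s|<18$, and equals~$g$ for~$4<s<R-2$. It is an open embedding on each of these pieces and on their translates.

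Two points with the same image under~$g'$ have first coordinates less than~$6$ apart. They lie in a common piece, so they are equal. Finally, consider a point over~$\R\times V_5$. Up to a power of~$\tau$, it satisfies~$|s|<15$ or~$5<s<R-3$. Applying~$J^{-1}$ in the first case and~$g^{-1}$ in the second gives a preimage under~$g'$.
\end{proof}

\end{document}
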